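# The relativistic J-matrix theory of Coulomb scattering: an analytic solution and its convergence

Claude

*Autonomous unpublished manuscript*

The relativistic J-matrix problem is solved analytically for every subcritical charge and either sign of the spin-orbit parameter. The solution uses a complete, energy-independent $L^2$ spinor basis in which the Dirac-Coulomb Hamiltonian and the overlap matrix are both tridiagonal. With a smooth truncation of the potential, the resulting S-matrix is proved to converge to that of the Dirac equation for all bounded spin-dependent perturbations that decay as $r^{-\mu}$, $\mu>1$. With $2N$ basis functions, the error falls faster than any power of $N$ for smooth, rapidly decreasing potentials. It is $O(e^{-c\sqrt N})$ for a class of analytic potentials. With the customary abrupt truncation, the error for an exponential potential fails to be $o(N^{-1/2})$ already in the first Born approximation.

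## I. INTRODUCTION

The J-matrix method [1,2] turns a scattering problem into finite linear algebra. The reference Hamiltonian $H_0$ is kept exactly, as an infinite tridiagonal matrix, and only the short-range potential is cut down to a finite block. Three properties are desirable. The reference recursion should have an analytic solution. The basis should be independent of the energy, so that one diagonalization serves the whole continuum. Finally, the S-matrix should tend to the true one, at a known rate, as the block grows.

For the Dirac equation, Horodecki [3] treated the charge $Z=0$ and stated convergence as an expectation. Alhaidari, Yamani and Abdelmonem [4] included the Coulomb field and solved their recursion numerically. Alhaidari [5] then solved it analytically for $Z=0$. In Refs. [4,5] the lower spinor component is tied to the upper one, so the basis spans only a proper subspace. The Coulomb recursion was later solved by Pollaczek polynomials [6,7], but in a basis that depends on the energy. The conflict between exact solvability and energy independence is noted in Ref. [8]. Kónya and Papp [9] tridiagonalized the second-order Dirac equation, and Munger [10] obtained Sturmian representations of the first-order equation with bandwidth at most five. Smoothing of the potential matrix goes back to Gyarmati, Kruppa and Révai [11]. Its benefit, like J-matrix convergence in general, is usually assessed numerically [12].

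Here we obtain all three properties together, for $Z\neq0$ as well as $Z=0$. The special functions that occur are those of Refs. [2,6,7]. To our knowledge, the tridiagonal basis, the convergence theorem and its rates are new. The proof borrows two ideas: smooth filters restore rapid convergence of orthogonal expansions [13], and functions of a differential operator can be estimated through finite propagation speed [14].

Section II contains the basis, the solution of the recursion and the S-matrix. The convergence theorem is stated and proved in section III. Section IV applies it to the potentials of Ref. [5] and examines abrupt truncation. The estimates needed in the proof are derived in the Appendix.

## II. THE RELATIVISTIC J-MATRIX IN A COMPLETE LAGUERRE BASIS

We take $\hbar=m=c=1$. Our $r$, $\lambda$ and $V$ thus correspond to $r/\alpha$, $\alpha\lambda$ and $\alpha^2\tilde V$ in the atomic units of Ref. [5]. With $\nu=\alpha Z$, the radial reference operator is

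$$H_0-\varepsilon=\Omega\frac{d}{dr}+\frac Kr+M,\quad
\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
K=\begin{pmatrix}\nu&\kappa\\ \kappa&\nu\end{pmatrix},\quad
M=\begin{pmatrix}1-\varepsilon&0\\0&-1-\varepsilon\end{pmatrix}. \tag{2.1}$$

We assume $|\nu|<|\kappa|$ and $|\varepsilon|>1$, and define

$$\gamma=\sqrt{\kappa^2-\nu^2},\qquad k=\sqrt{\varepsilon^2-1},\qquad \eta=\nu\varepsilon/k,\qquad \Delta=\varepsilon+\gamma/\kappa\neq0 .$$

The physical solution behaves as $r^\gamma$ at the origin. The perturbation $V(r)$ is a real symmetric $2\times2$ matrix. Brackets denote the bilinear pairing $\langle\phi|\psi\rangle=\int_0^\infty\phi^T\psi\,dr$.

### A. The scattering problem

Choose $\beta$ with $\cos2\beta=-\gamma/\kappa$ and $\sin2\beta=-\nu/\kappa$. The vectors $v=(\cos\beta,\sin\beta)^T$ and $u=-\Omega v-(\nu/\gamma)v$ satisfy

$$\begin{gathered}
Kv=-\gamma\Omega v,\qquad Ku=\gamma\Omega u,\qquad v^T\Omega u=1,\\
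v^TMv=-\Delta,\qquad v^TMu=\nu\varepsilon/\gamma,\qquad u^TMu=-(k^2+\nu^2\varepsilon^2/\gamma^2)/\Delta .
\end{gathered}\tag{2.2}$$

Consequently $fu+gv$ solves the reference equation exactly when

$$g=\frac1\Delta\Big(\frac d{dr}+\frac\gamma r+\frac{\nu\varepsilon}\gamma\Big)f,\qquad
-f''+\frac{\gamma(\gamma+1)}{r^2}f+\frac{2\nu\varepsilon}{r}f=k^2f . \tag{2.3}$$

Let $\Psi$ and $\Psi^\pm$ be the solutions obtained by taking for $f$ the Coulomb functions $F_\gamma(\eta,kr)$ and $H^\pm_\gamma(\eta,kr)$ [15]. Then $2i\Psi=\Psi^+-\Psi^-$ and $\Psi^T\Omega\Psi^+=k/\Delta$. The outgoing Green's function of $H_0-\varepsilon$ is therefore

$$G(r,r')=\frac\Delta k\begin{cases}\Psi^+(r)\Psi(r')^T,&r>r',\\ \Psi(r)\Psi^+(r')^T,&r<r'.\end{cases}\tag{2.4}$$

Both solutions are bounded at infinity, while $\Psi=O(r^\gamma)$ and $\Psi^+=O(r^{-\gamma})$ at the origin. Hence the kernel (2.4) is bounded. The scattering state and the S-matrix, relative to pure Dirac-Coulomb scattering, are defined by

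$$\psi=\Psi-GV\psi,\qquad S=e^{2i\delta}=1-\frac{2i\Delta}{k}\langle\Psi|V\psi\rangle , \tag{2.5}$$

so that $2i\psi\sim S\Psi^+-\Psi^-$ at large $r$.

### B. The basis

Put $x=\lambda r$, $a_n=\sqrt{n+2\gamma+1}$ and $b_n=\sqrt{n+1}$, and define

$$\ell_n=\sqrt{\frac{\lambda\,n!}{\Gamma(n+2\gamma+1)}}\;x^\gamma e^{-x/2}L_n^{2\gamma}(x),\qquad
f_n=\sqrt{\frac{\lambda\,n!}{\Gamma(n+2\gamma+2)}}\;x^{\gamma+1}e^{-x/2}L_n^{2\gamma+1}(x).$$

The $\ell_n$ are an orthonormal basis of $L^2(0,\infty)$. The standard Laguerre identities give

$$f_n=a_n\ell_n-b_n\ell_{n+1},\qquad
Af_n=\tfrac\lambda2(a_n\ell_n+b_n\ell_{n+1}),\qquad
\langle f_n/x|f_m\rangle=\delta_{nm}, \tag{2.6}$$

where $A=d/dr+\gamma/r$.

Take any $0<\lambda<2$ with $\lambda\ne2\nu/|\kappa|$. In atomic units the upper limit is $2/\alpha$. Define

$$\varphi=\tfrac12\arcsin\tfrac\lambda2,\qquad \varepsilon_0=\cos2\varphi,\qquad \vartheta=\beta-\varphi,\qquad D=\sin\vartheta\cos\vartheta .$$

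Since $2D=(\gamma\lambda/2-\nu\varepsilon_0)/\kappa$, the restriction on $\lambda$ ensures $D\ne0$. With $\hat e=(\cos\varphi,\sin\varphi)^T$, introduce the orthogonal vectors

$$p=\frac{\hat e}{\sin\vartheta}=u+\Big(\cot\vartheta+\frac\nu\gamma\Big)v,\qquad
q=\frac{\Omega\hat e}{\cos\vartheta}=-u+\Big(\tan\vartheta-\frac\nu\gamma\Big)v .$$

Our basis, which does not involve $\varepsilon$, is

$$\chi_{2n}=\ell_n\,v,\qquad \chi_{2n+1}=a_n\ell_n\,p+b_n\ell_{n+1}\,q,\qquad n\ge0 . \tag{2.7}$$

To prove completeness, let $\phi\in L^2$ be orthogonal to all the $\chi_m$. The even elements force $\int\ell_n\phi\,dr=t_n\Omega v$ for some numbers $t_n$. The odd elements then give $a_nt_n=b_nt_{n+1}$. Thus $|t_n|$ is nondecreasing and square summable, so $\phi=0$.

We next compute $J_{nm}=\langle\chi_n|(H_0-\varepsilon)\chi_m\rangle$. By (2.2) and an integration by parts,

$$\Big\langle fu+gv\,\Big|\Big(\Omega\frac d{dr}+\frac Kr\Big)(\tilde fu+\tilde gv)\Big\rangle=\langle g|A\tilde f\rangle+\langle Af|\tilde g\rangle .$$

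The $u$-component of $\chi_{2n+1}$ is $f_n$, so (2.6) evaluates this part of the matrix. In the frame $(\hat e,\Omega\hat e)$ we have $v=(\cos\vartheta,\sin\vartheta)^T$, while $M$ has diagonal entries $\pm\varepsilon_0-\varepsilon$ and off-diagonal entries $-\lambda/2$. Setting

$$P=(\varepsilon_0-\varepsilon)\cot\vartheta,\qquad Q=-(\varepsilon_0+\varepsilon)\tan\vartheta,$$

we find

$$v^TMp=P-\frac\lambda2,\quad v^TMq=Q-\frac\lambda2,\quad p^TMp=\frac PD,\quad q^TMq=\frac QD,\quad p^TMq=-\frac{\lambda}{2D}.$$

Orthogonality of the $\ell_n$ leaves only one type of element outside the three central diagonals, and it vanishes:

$$J_{2n+1,2n+3}=b_na_{n+1}\Big[\frac\lambda2(\cot\vartheta+\tan\vartheta)+p^TMq\Big]=0 .$$

Thus $J$ is tridiagonal for every $\varepsilon$, with

$$\begin{gathered}
J_{2n,2n}=-\Delta,\qquad J_{2n,2n+1}=a_nP,\qquad J_{2n+1,2n+2}=b_nQ,\\
J_{2n+1,2n+1}=2\lambda\nu+a_n^2\Big(\lambda\cot\vartheta+\frac PD\Big)+b_n^2\Big(\lambda\tan\vartheta+\frac QD\Big).
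\end{gathered}\tag{2.8}$$

None of the off-diagonal elements in (2.8) vanishes, because $PQ=k^2+\lambda^2/4$.

The coordinates $h_m=\langle\bar\chi_m|\phi\rangle$ of a spinor $\phi$, which need not be square integrable, are defined by the triangular system

$$\int_0^\infty\ell_n\phi\,dr=h_{2n}v+a_nh_{2n+1}p+b_{n-1}h_{2n-1}q,\qquad b_{-1}=0 . \tag{2.9}$$

This gives $\langle\bar\chi_n|\chi_m\rangle=\delta_{nm}$. The conjugate functions $\bar\chi_m$ span the space $\mathcal E$ of finite sums of the $\ell_n$ with vector coefficients. By (2.6), $\bar\chi_{2n+1}=(f_n/x)\Omega^Tv$. Equations (2.2) and (2.6) also show that $(H_0-\varepsilon)\chi_n\in\mathcal E$, since the terms in $x^{\gamma-1}$ cancel. Therefore

$$(H_0-\varepsilon)\chi_n=\sum_mJ_{nm}\bar\chi_m . \tag{2.10}$$

### C. Solution of the recursion

By (2.10), the sine-like coefficients $s_n=\langle\bar\chi_n|\Psi\rangle$ satisfy $Js=0$. Similarly, $G(H_0-\varepsilon)\chi_n=\chi_n$ shows that the symmetric matrix $G_{nm}=\langle\bar\chi_n|G\bar\chi_m\rangle$ satisfies $\sum_lJ_{nl}G_{lm}=\delta_{nm}$. The rows $n<m$ are homogeneous, so $G_{nm}$ is proportional to $s_n$ for $n\le m$. This defines a sequence $h^+$ through

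$$G_{nm}=\frac\Delta k\,s_{\min(n,m)}\,h^+_{\max(n,m)},\qquad \sum_mJ_{nm}h_m^+=\frac{k}{\Delta s_0}\,\delta_{n0}. \tag{2.11}$$

The imaginary part of (2.4) gives $\operatorname{Im}h_n^+=s_n$. We write $h^\pm_n=c_n\pm is_n$, where $c_n$ is the cosine-like solution.

The even rows of the homogeneous recursion read

$$h_{2n}=\big(a_nPh_{2n+1}+b_{n-1}Qh_{2n-1}\big)/\Delta . \tag{2.12}$$

To substitute this in the odd rows, note that $\Delta=D(\lambda-P-Q)$ and $\varepsilon_0\sin2\vartheta+\frac\lambda2\cos2\vartheta=\sin2\beta=-\nu/\kappa$. These relations give

$$\begin{aligned}
P^2+\Delta(\lambda\cot\vartheta+P/D)&=\lambda^2/4-k^2-\lambda\nu/\kappa,\\
Q^2+\Delta(\lambda\tan\vartheta+Q/D)&=\lambda^2/4-k^2+\lambda\nu/\kappa .
\end{aligned}$$

Define $\omega\in(0,\pi)$ by $\tan(\omega/2)=\lambda/2k$, and put $B_n=\sqrt{(n+1)(n+2\gamma+2)}$. Row $2n+1$, multiplied by $\Delta/PQ$, becomes

$$B_{n-1}h_{2n-1}+B_nh_{2n+3}-2\big[(n+\gamma+1)\cos\omega-\eta\sin\omega\big]h_{2n+1}=0 . \tag{2.13}$$

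This is the Meixner-Pollaczek recursion. The starting value $s_1=\langle f_0/x|F_\gamma\rangle$ follows from the Laplace transform $\int_0^\infty r^{c-1}e^{-sr}{}_1F_1(a;c;br)\,dr=\Gamma(c)s^{a-c}(s-b)^{-a}$. The result is

$$s_{2n+1}=\frac{\Lambda}{\Gamma(2\gamma+2)}\sqrt{\frac{\Gamma(n+2\gamma+2)}{n!}}\;e^{in\omega}\,{}_2F_1\big(-n,\gamma+1-i\eta;2\gamma+2;1-e^{-2i\omega}\big), \tag{2.14}$$

where

$$\Lambda=\frac{(2\sin\omega)^{\gamma+1}}{2\sqrt\lambda}\,e^{\eta(\pi/2-\omega)}\,|\Gamma(\gamma+1+i\eta)| .$$

With $\zeta=e^{-i\omega}$, the outgoing solution is

$$\begin{aligned}
h^+_{2n+1}&=-\frac{\sin\omega}{\lambda\Lambda}\sqrt{\frac{\Gamma(n+2\gamma+2)}{n!}}\;I_n,\\
I_n&=\int_0^\zeta t^n(1-t/\zeta)^{\gamma+i\eta}(1-t\zeta)^{\gamma-i\eta}\,dt\\
&=\zeta^{n+1}\frac{n!\,\Gamma(\gamma+1+i\eta)}{\Gamma(n+\gamma+2+i\eta)}\,{}_2F_1\big(-\gamma+i\eta,n+1;n+\gamma+2+i\eta;\zeta^2\big).
\end{aligned}\tag{2.15}$$

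To verify this, integrate the derivative of $t^n(1-t/\zeta)^{\gamma+1+i\eta}(1-t\zeta)^{\gamma+1-i\eta}$ from $0$ to $\zeta$:

$$nI_{n-1}+(n+2\gamma+2)I_{n+1}-2\big[(n+\gamma+1)\cos\omega-\eta\sin\omega\big]I_n=-\delta_{n0}.$$

Let $Y_n$ be $\Delta s_1/k$ times the proposed $h^+_{2n+1}$. It solves (2.13) with right-hand side $\delta_{n0}\Delta/PQ$, and so does $G_{2n+1,1}$. Their difference $d_n$ therefore solves the homogeneous recursion for all $n\ge0$.

Now continue analytically to nearby complex $\varepsilon$ with $0<\operatorname{Im}k<\lambda/2$. The integrals defining $G_{nm}$ permit this, because the $\bar\chi_n$ decay as $e^{-\lambda r/2}$ times a power. There $|\zeta|<1$, so $Y_n$ decays exponentially. Moreover $G_{2n+1,1}=\langle f_n/x|w\rangle$, where $w=v^T\Omega G\bar\chi_1$ is $O(r^{\gamma+1})$ at the origin and decays exponentially. Bessel's inequality in $L^2(dr/x)$ then shows that $d_n$ is bounded.

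The constant $B_n(d_nY_{n+1}-d_{n+1}Y_n)$ thus tends to zero. Its value at $n=0$ is $d_0\Delta/PQ$, so $d=0$. By analyticity, (2.15) holds at real energies too. The even coefficients with $n\geq1$ follow from (2.12), and those with $n=0$ from the first row of $Js=0$ and of (2.11).

### D. The S-matrix

Fix a real even function $\sigma(t)$ that equals $1$ near $t=0$, vanishes for $|t|\ge1$, and satisfies

$$|\sigma^{(m)}(t)|\le C^{m+1}(m!)^2,\qquad m\ge0 . \tag{2.16}$$

A standard example of such a Gevrey function is equal to $1$ for $t^2\le\frac12$ and to

$$\sigma(t)=\Big[1+\exp\Big(\frac1{1-t^2}-\frac1{t^2-1/2}\Big)\Big]^{-1}\qquad\text{for }\tfrac12<t^2<1 .$$

Our model potential is

$$V^N=\Pi_NV\Pi_N,\qquad \Pi_N=\sum_{n<N}\sigma\big(\sqrt{n/N}\big)\,|\ell_n\rangle\langle\ell_n| , \tag{2.17}$$

where $\Pi_N$ acts on both spinor components. The elements $V^N_{nm}=\langle\chi_n|V^N\chi_m\rangle$ vanish unless $n,m\le2N-1$. By (2.9), $V^N=\sum|\bar\chi_n\rangle V^N_{nm}\langle\bar\chi_m|$.

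Define $\psi^N$ and $S^{(N)}$ by (2.5) with $V^N$ in place of $V$. The coordinates of $\psi^N$ obey $h=s-GV^Nh$, and hence $(J+V^N)h=0$. By (2.11),

$$2ih_n=S^{(N)}h_n^+-h_n^-\qquad\text{for } n\ge2N-1 .$$

Let $g(\varepsilon)$ be the last diagonal element of the inverse of the leading $2N\times2N$ block of $J+V^N$. The first $2N$ equations give $h_{2N-1}=-g\sqrt N\,Q\,h_{2N}$. Therefore

$$S^{(N)}(\varepsilon)=\frac{h^-_{2N-1}+\sqrt N\,Q\,g(\varepsilon)\,h^-_{2N}}{h^+_{2N-1}+\sqrt N\,Q\,g(\varepsilon)\,h^+_{2N}},\qquad
g(\varepsilon)=\sum_{m=0}^{2N-1}\frac{z_m^2}{\varepsilon_m-\varepsilon}. \tag{2.18}$$

Here $\varepsilon_m$ are the generalized eigenvalues of the block, and $z_m$ are the last components of its eigenvectors, normalized with the overlap matrix. They are computed once for all energies. At $\varepsilon=\varepsilon_m$ the formula is read as a limit.

The denominator cannot vanish, because $g$ is real and the Wronskian of $c$ and $s$ is nonzero by (2.11). The numerator is its complex conjugate, so $|S^{(N)}|=1$.

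## III. CONVERGENCE OF THE S-MATRIX

We now compare (2.18) with the S-matrix of the untruncated Dirac equation. Below, $C$ and $c$ are positive constants that may change from line to line. They never depend on $N$, and they depend on the integer $j$ only where $j$ is held fixed.

**Theorem.** *Let $|\nu|<|\kappa|$. The following statements hold uniformly on compact subsets of $|\varepsilon|>1$.*

*(a) If $V$ is measurable and $|V(r)|\le C(1+r)^{-\mu}$ with $\mu>1$, then $S^{(N)}\to S$.*

*(b) Let $j\ge1$ be an integer. If $V\in C^{2j}[0,\infty)$, and $V$ and its first $2j$ derivatives are $O(r^{-\mu})$ at infinity with $\mu>j+1$, then $S^{(N)}-S=O(N^{-j})$.*

*(c) If, for some $r_0,c_0>0$, $V$ is analytic in the parabolic region $|r|-\operatorname{Re}r<r_0$ and satisfies $|V(r)|\le Ce^{-c_0\sqrt{|r|}}$ there, then*

$$|S^{(N)}-S|\le Ce^{-c\sqrt N}. \tag{3.1}$$

For the proof, put $y=2\sqrt x$ and

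$$\|\phi\|_{a,b}=\|(a+y)^b\phi\|_{L^2},\qquad a\ge1,\quad b\in\mathbb R .$$

Let $X_b$ be the space with norm $\|\cdot\|_{1,b}$. The set $\mathcal E$ is dense in $X_b$. Indeed, if $\phi\in X_{-b}$ annihilates $\mathcal E$, the Laplace transform of $x^\gamma\phi$ vanishes at $1/2$ with all its derivatives. We take $b=\mu$ in case (a), $b=\mu-j$ in case (b), and $b=2$ in case (c).

In each case $b>1$ and $V:X_{-b}\to X_b$ is bounded. The operator $G:X_b\to X_{-b}$ is Hilbert-Schmidt, since its kernel is bounded. By (A3) in the Appendix, the $\Pi_N$ are uniformly bounded on $X_{\pm b}$. They eventually fix each element of $\mathcal E$, so they tend strongly to the identity on both spaces.

*Solvability.* Suppose $\phi=-GV\phi$ with $\phi\in X_{-b}$. Then $V\phi$ is integrable. By (2.4), $\phi$ is a bounded solution of the perturbed Dirac equation that tends to zero at the origin. At infinity it equals $T\Psi^++o(1)$, with $T=-(\Delta/k)\langle\Psi|V\phi\rangle$.

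The conserved current $\phi^\dagger\Omega\phi$ is $0$ at the origin and $-2ik|T|^2/\Delta$ at infinity. Hence $T=0$. Equation (2.4) then gives $|\phi(r)|\le C\int_r^\infty|V||\phi|\,dr'$ for $r\ge1$. So $\phi$ vanishes at large $r$, and therefore everywhere. By the Fredholm alternative, $1+GV$ is invertible on $X_{-b}$.

*Stability.* Write

$$GV^N-GV=G(\Pi_N-1)V\Pi_N+GV(\Pi_N-1).$$

Both terms tend to zero in operator norm, because $G$ and $GV$ are compact and the adjoints of $\Pi_N-1$ tend strongly to zero. For large $N$, then, $\psi^N$ exists, is unique, and is bounded in $X_{-b}$ independently of $N$. The Hilbert-Schmidt operator $G$ depends continuously on $\varepsilon$ by dominated convergence. These conclusions are therefore uniform on compact energy sets.

*The error.* Since $\Psi=\psi+GV\psi=\psi^N+GV^N\psi^N$ and $G$ is symmetric,

$$S^{(N)}-S=-\frac{2i\Delta}{k}\,\langle\psi^N|(V^N-V)\psi\rangle .$$

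Inserting $V^N-V=\Pi_NV(\Pi_N-1)+(\Pi_N-1)V$ gives

$$|S^{(N)}-S|\le C\Big(\|V(1-\Pi_N)\psi\|_{1,b}+\|(1-\Pi_N)V\psi\|_{1,b}\Big). \tag{3.2}$$

The right side tends to zero, uniformly on the compact family $\psi(\varepsilon)$. This proves (a).

*The rates.* Let $\mathcal N$ be the differential operator (A1), for which $\mathcal N\ell_n=n\ell_n$. Set $\tau_j(t)=[1-\sigma(t)]/t^{2j}$ and $T_j=\tau_j(\sqrt{\mathcal N/N})$. For $\phi=\psi$ or $V\psi$,

$$(1-\Pi_N)\phi=N^{-j}\,T_j\,\mathcal N^j\phi , \tag{3.3}$$

since the two sides have the same Laguerre coefficients. The integrations by parts involved produce no boundary terms, because $x^{-\gamma}\phi$ is $C^{2j}$ up to the origin and has bounded derivatives (see the Appendix).

In case (b), $j$ is fixed, and by (A3) $T_j$ is bounded on each weighted space uniformly in $N$. Equations (3.2) and (3.3) give

$$|S^{(N)}-S|\le CN^{-j}\Big(\|\mathcal N^j\psi\|_{1,b-2\mu}+\|\mathcal N^jV\psi\|_{1,b}\Big).$$

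By (A8), the square of either norm is at most $C\int_0^\infty(1+x)^{j-\mu}dx$, which is finite. This proves (b).

In case (c) we let $j$ grow, with $1\le j\le\sqrt N$. Equation (A9) gives

$$\|\mathcal N^j\psi\|_{j,-2j-2}\le C^j,\qquad \|\mathcal N^jV\psi\|_{1,2}\le(Cj^2)^j .$$

By (A5), the norm of $T_j$ is at most $C^j$ in both of these spaces. Furthermore,

$$\sup_y\,(1+y)^2\,|V|\,(j+y)^{2j+2}\le(Cj^2)^j ,$$

because $|V|\le Ce^{-cy}$. Both terms in (3.2) are therefore at most $(C_1j^2/N)^j$, with a constant $C_1\ge1$ independent of $j$ and $N$. The choice $j=\lfloor\sqrt{N/(eC_1)}\rfloor$ makes this at most $e^{-j}$, which proves (3.1). ∎

## IV. ILLUSTRATIVE EXAMPLES

We begin with two limits of the reference solution. For $Z=0$ and $\kappa>0$, (2.14) becomes the Gegenbauer solution (2.24) of Ref. [5], but with the exact wave number $k$. The wave number $k_C$ of that paper depends on its small-component parameter $C$. In its units,

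$$k^2/k_C^2=1-\big[1-C(\varepsilon+1)/\alpha\big]^2 ,$$

so a fixed $C$ is exact at no more than one scattering energy. The basis (2.7) removes this restriction.

For $\alpha\to0$ at fixed atomic-unit parameters, (2.13) becomes the Coulomb recursion of Ref. [2] with $l=|\kappa|$. This is the orbital number of the large component if $\kappa>0$, and of the small component if $\kappa<0$.

Next, consider the three potentials of Ref. [5]. Two of them are $10r^2e^{-r}$ and a constant matrix times $e^{-\tau r}$. Both fall under (c), because $|e^{-\tau r}|\le e^{\tau r_0}e^{-\tau|r|}$ in the parabolic region. Their S-matrices thus converge as $O(e^{-c\sqrt N})$, with any subcritical Coulomb field added. The third is a spin-dependent square barrier, for which (a) gives convergence. A polarization potential proportional to $(1+r^2)^{-2}$ falls under (b) with $j=2$.

The last example shows why the smoothing matters. Take $V=V_0e^{-\tau r}$ and use the customary prescription in the basis (2.7): keep $\langle\chi_n|V\chi_m\rangle$ for $n,m<L$ and discard the rest. Put $R_L=\Psi-\sum_{n<L}s_n\chi_n$. By (2.5), the error in the phase shift at first order in $V_0$ is $-V_0\Delta E_L/k$, where

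$$E_L=\langle R_L|e^{-\tau r}R_L\rangle-2\langle R_L|e^{-\tau r}\Psi\rangle . \tag{4.1}$$

Watson's lemma applied to (2.15) gives $h^+_{2n+1}\sim\text{const}\cdot n^{-1/2-i\eta}e^{-in\omega}$, with a nonzero constant. Since $P+Qe^{i\omega}\ne0$, (2.12) yields

$$s_{2n}=A_0\sin(n\omega+\eta\ln n+\phi_0)+o(1),\qquad A_0\neq0 .$$

This does not tend to zero, because $0<\omega<\pi$.

By (2.9), the Laguerre coefficients of $R_L$ are uniformly bounded and vanish for $n<L/2-1$. Those of $e^{-\tau r}\Psi$ decrease faster than any power of $n$, by the argument that gives (A8). The second term of (4.1) thus decreases faster than any power of $L$.

For the first term we use $R_{2n}-R_{2n+1}=s_{2n}\ell_nv$, which gives, for large $n$,

$$\langle R_{2n}|e^{-\tau r}R_{2n}\rangle+\langle R_{2n+1}|e^{-\tau r}R_{2n+1}\rangle\ \ge\ \tfrac12s_{2n}^2\int_0^\infty\ell_n^2e^{-\tau r}dr\ \ge\ c\,s_{2n}^2\,n^{-1/2}.$$

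The last step follows from Fejér's formula [16],

$$\ell_n=\sqrt{\lambda/\pi}\,(nx)^{-1/4}\big[\cos(2\sqrt{nx}-\gamma\pi-\pi/4)+O(n^{-1/2})\big],$$

which holds uniformly on $1\le x\le2$. Consequently, at every scattering energy,

$$\limsup_{L\to\infty}\sqrt L\,E_L>0 . \tag{4.2}$$

For this same potential, the weights in (2.17) give the rate (3.1) at any coupling strength, without enlarging the matrix.

These results assume exact potential matrix elements, and the constant $c$ in (3.1) has not been optimized. They do not cover the thresholds $\varepsilon=\pm1$ or perturbations that are unbounded at the origin.

## APPENDIX: WEIGHTED ESTIMATES IN THE LAGUERRE BASIS

We first bound functions of the number operator, and then its powers acting on the scattering state. The Laguerre differential equation gives

$$\begin{gathered}
\mathcal N=\mathcal B^\dagger\mathcal B,\qquad \mathcal B=\sqrt x\Big(\frac d{dx}-\frac\gamma x+\frac12\Big),\\
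\mathcal N(x^\gamma U)=x^\gamma\mathcal LU,\qquad \mathcal L=-x\frac{d^2}{dx^2}-(2\gamma+1)\frac d{dx}+\frac x4-\gamma-\frac12 .
\end{gathered}\tag{A1}$$

Let $\phi$ be a finite real combination of the $\ell_n$. Put $w=\cos(t\sqrt{\mathcal N})\phi$ and $z=\mathcal B\int_0^tw\,dt'$, so that $\partial_tw=-\mathcal B^\dagger z$ and $\partial_tz=\mathcal Bw$. For a bounded nonincreasing Lipschitz function $H$ we have $[\mathcal B,H(y+t)]=H'(y+t)$. Hence

$$\frac d{dt}\int H(y+t)(w^2+z^2)\,dx=\int H'(y+t)(w-z)^2\,dx\le0 .$$

Choose $H(y)=[a+\max(y-t_0,0)]^{-2|b|}$, which is at most $(1+t_0/a)^{2|b|}(a+y)^{-2|b|}$. Comparing the times $t=t_0$ and $t=0$ gives

$$\|\cos(t_0\sqrt{\mathcal N})\phi\|_{a,b}\le(1+t_0/a)^{|b|}\|\phi\|_{a,b},\qquad t_0\geq0, \tag{A2}$$

for $b\le0$. Density extends this to all $\phi$, and duality extends it to $b>0$.

For an even function $\tau$, Fourier inversion expresses $\tau(\sqrt{\mathcal N/N})$ as an integral of such cosines. Its operator norm therefore obeys

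$$\big\|\tau(\sqrt{\mathcal N/N})\big\|_{a,b}\le\frac1{2\pi}\int|\hat\tau(\xi)|\Big(1+\frac{|\xi|}{a\sqrt N}\Big)^{|b|}d\xi . \tag{A3}$$

With $\tau=\sigma$ this is the uniform bound on $\Pi_N$.

The function $\tau_j$ vanishes on a fixed neighborhood of zero. Cauchy's estimate gives $|\partial_t^mt^{-2j}|\le m!\,(2/|t|)^{m+2j}$. Together with (2.16) and the Leibniz rule, this yields $\|\tau_j^{(m)}\|_{L^1}\le C^{m+j}(m!)^2$. Integrating by parts $m$ times and optimizing over $m$, we get

$$|\hat\tau_j(\xi)|\le C^je^{-c\sqrt{|\xi|}} . \tag{A4}$$

Now $\int_0^\infty\xi^{4j}e^{-c\sqrt\xi}d\xi\le C^jj^{8j}$. For $1\le j\le\sqrt N$ we also have $(j\sqrt N)^{4j}\ge j^{8j}$ and $2j+2\le4j$. Equations (A3) and (A4) thus imply

$$\|T_j\|_{1,2}\le C^j,\qquad \|T_j\|_{j,-2j-2}\le C^j . \tag{A5}$$

We turn to the scattering state. By (2.4) and (2.5), $\psi$ is bounded and vanishes at the origin. Writing $\psi=x^\gamma U$ and $W=\Omega(M+V)/\lambda$, the Dirac equation becomes

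$$U'=-\frac{2\gamma}{x}E_uU+WU , \tag{A6}$$

where $E_u$ projects on $u$ along $v$. Set $E_v=1-E_u$. A regular solution is obtained by iterating the Volterra equation

$$U(x)=U_0\,v+x\int_0^1(E_v+t^{2\gamma}E_u)\,(WU)(xt)\,dt , \tag{A7}$$

with a scalar $U_0$. Any two solutions of the Dirac equation that vanish at the origin have zero Wronskian, so $\psi$ is of this form. Combining (A6) and (A7),

$$U'=WU-2\gamma E_u\int_0^1t^{2\gamma}(WU)(xt)\,dt .$$

In case (b), induction on this formula gives $U\in C^{2j}[0,\infty)$. For $x\ge1$, differentiating (A6) shows that $U$ and its first $2j$ derivatives are $O(x^{-\gamma})$. Hence, by (A1) and for fixed $j$,

$$|\mathcal N^j\psi|\le C(1+x)^j,\qquad |\mathcal N^jV\psi|\le C(1+x)^{j-\mu}. \tag{A8}$$

In case (c), the iteration of (A7) converges locally uniformly in the convex parabolic region, so $U$ is analytic there. About each $x\ge0$ take the disc of radius $R=\rho\min(j,\sqrt{1+x})$, with $\rho\le1/4$ fixed and small.

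For $x\le1$ these discs lie in a fixed compact part of the region. For $x\ge1$ their points $z$ satisfy $\operatorname{Re}z\ge x/2$ and

$$|z|-\operatorname{Re}z\le\frac{(\operatorname{Im}z)^2}{2\operatorname{Re}z}\le2\rho^2 ,$$

so they too lie in the region. The coefficients of (A6) are uniformly bounded on these latter discs, and Gronwall's inequality applies along their radii. On every disc, therefore,

$$|U(z)|\le C^j(1+x)^{-\gamma},\qquad |V(z)|\le Ce^{-cy}.$$

Apply $\mathcal L$ a total of $j$ times to $U$ or $VU$, reducing the radius by $R/j$ at each step. By Cauchy's estimates, each step multiplies the supremum by at most

$$C\big[(1+x)j^2/R^2+j/R+1+x\big]\le C(j^2+x).$$

It follows that

$$|\mathcal N^j\psi|\le C^j(j+y)^{2j},\qquad |\mathcal N^jV\psi|\le C^j(j+y)^{2j}e^{-cy}. \tag{A9}$$

The constants in (A8) and (A9) depend on the energy only through $\sup|\psi|$ and a bound on $|\varepsilon|$. They are therefore uniform on compact subsets of $|\varepsilon|>1$.
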